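\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\rate}{\mathrm{rate}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\F}{\mathbb{F}}

\title{The Optimal Competitive Ratio for\\ Online Mixed Packing and Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online mixed packing and covering, $m$ packing constraints are fixed in advance and covering constraints are revealed one by one. An algorithm must satisfy the covering constraints by increasing variables, while overloading the packing constraints as little as possible. The best ratio known is $O(\ln m\ln d)$, where $d$ bounds the number of variables in a covering constraint.

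We determine the optimal ratio. If each packing constraint has at most $k$ variables, it is $\Theta(\ln m\cdot\ln(1+\min\{d,k/\ln m\}))$ for all values of the parameters. This closes the gap between the upper and lower bounds of Bhaskar and Fleischer. We also find the leading constant. As $m$ and $d$ grow, the ratio is $(1+o(1))\ln m\cdot\min\{\ln d,f(k/\ln m)\}$ for an explicit function $f$, uniformly in $k$.

We then allow any number of packing constraints on $n$ variables, which is online covering with a general monotone norm. Nagarajan and Shen asked for the correct competitive ratio of this problem. We show that it is $n^{1/2\pm o(1)}$. The lower bound uses Reed--Solomon codes, and reaches $n^{1/2-\epsilon}$ with covering constraints of constant size.
\end{abstract}

\section{Introduction}

This paper gives matching upper and lower bounds for the following problem of Bhaskar and Fleischer~\cite{BF}.

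\vspace{0.5em}
\noindent\textbf{Online Mixed Packing and Covering (OMPC).} Given offline: a nonnegative $m\times n$ matrix $\bfP=(p_{ij})$, whose rows are the \emph{packing constraints}. \emph{Covering constraints} $\bfc\cdot\bfx\ge1$ with $\bfc\ge0$ arrive online. Goal: starting from $\bfx=0$ and never decreasing a variable, satisfy each covering constraint when it arrives, and minimize $\lambda(\bfx):=\max_i(\bfP\bfx)_i$.
\vspace{0.5em}

The \emph{competitive ratio} of an algorithm is the supremum over inputs of its cost divided by the offline optimum $\OPT$. Let $R(m,k,d)$ be the infimum of the ratios achievable when there are at most $m$ packing constraints, each with at most $k$ variables, and each covering constraint has at most $d$ variables. The algorithm knows these three numbers.

Bhaskar and Fleischer use one parameter for both kinds of constraint, so $k=d$ in their results. Their main theorem is an upper bound of $O(\ln m\ln(d\rho\kappa))$, where $\rho$ and $\kappa$ measure the spread of the coefficients. They also prove a lower bound of $\Omega(\ln m\ln(d/\ln m))$; see also~\cite{ABFP}. Buchbinder, Chen, Gupta, Nagarajan and Naor~\cite{BCGNN,Azar16} removed $\rho$ and $\kappa$, and obtained $O(\ln m\ln d)$ for every $k$. The bound $R\le k$ is elementary. To our knowledge these are the best upper bounds known. They are tight up to a constant when $k$ is very large or very small. They do not settle the range in between, the leading constant, or the dependence on $n$ when $m$ is exponentially large.

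\vspace{0.5em}
\noindent\textbf{Our Results.} For $\eta>0$, $0<\theta\le1$ and $\alpha>0$, define
\begin{equation}\label{eq:f}
 I(\eta,\theta):=\eta\int_\theta^1\frac{e^{-\eta(1-y)}}{y}\,dy,
 \qquad
 f(\alpha):=\inf\Big\{\alpha\theta+\frac1\eta\ :\ I(\eta,\theta)\le1\Big\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $m,d\ge2$, $k\ge1$ and $\alpha:=k/\ln m$.
\begin{itemize}
\item[(a)] $R(m,k,d)=\Theta\big(\ln m\cdot\ln(1+\min\{d,\alpha\})\big)$, with absolute constants.
\item[(b)] As $m,d\to\infty$, uniformly in $k$,
\[ R(m,k,d)=(1+o(1))\,\ln m\cdot\min\{\ln d,\ f(\alpha)\}. \]
Here $f(\alpha)\sim\alpha$ as $\alpha\to0$, and $f(\alpha)\sim\ln\alpha$ as $\alpha\to\infty$.
\end{itemize}
The upper bounds are deterministic, allow arbitrary coefficients, and assume no knowledge of $\OPT$. The lower bounds hold for randomized algorithms.
\end{theorem}

In particular:
\begin{itemize}
\item With no restriction on $k$, the optimal ratio is $(1+o(1))\ln m\ln d$.
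\item For $k=d$ and $d/\ln m\to\infty$, it is $(1+o(1))\ln m\ln(d/\ln m)$. So the lower bound of~\cite{BF} has the right order.
\item For $k=\lceil\ln^2m\rceil$ and $d=m$, it is $(1+o(1))\ln m\ln\ln m$. The earlier upper bounds give $O(\ln^2m)$.
\end{itemize}

As $m$ grows, $\lambda(\bfx)$ can approximate any monotone norm on $\mathbb{R}^n_+$. Nagarajan and Shen~\cite{NS} asked for the correct ratio for general norms. The example of~\cite{BF} has more than $m$ variables, and gives only $\Omega(\ln^2n)$. Our second theorem determines the exponent.

\begin{theorem}\label{thm:norm}
Consider instances with at most $n$ variables and at most $m\ge2$ packing constraints, and let $N:=\min\{\ln m,\sqrt n\}$.
\begin{itemize}
\item[(a)] There is an $O(N\ln d)$-competitive algorithm for every $d\ge2$.
\item[(b)] For every integer $h\ge4$, every randomized algorithm has ratio at least $h^{-4h}N^{1-3/h}$, even if $d=2^h$ and all coefficients are $0$ or $1$.
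\end{itemize}
Hence for general monotone norms the optimal ratio lies between $\sqrt n\,e^{-O(\sqrt{\ln n\ln\ln n})}$ and $O(\sqrt n\ln n)$.
\end{theorem}

Part (a) follows quickly from known results; part (b) is our contribution. We leave open the leading constant when $m$ or $d$ is fixed, and the $n^{o(1)}$ factor in Theorem~\ref{thm:norm}. As in~\cite{BCGNN}, our algorithm is a continuous process, and we do not analyze its running time.

\vspace{0.5em}
\noindent\textbf{Our Techniques.} We keep the basic scheme of~\cite{BF}: multiplicative updates, slowed by the gradient of an exponential penalty. We make three changes. First, the penalty ignores a fixed initial part of every term $p_{ij}x_j$, which is affordable when packing constraints are short. Second, we compare the growth of the penalty directly with an optimal solution. This avoids the losses of dual fitting, and leads to the integral in~(\ref{eq:f}). Third, we do not restart when the estimate of $\OPT$ grows. Rescaling contracts the penalty, so not knowing $\OPT$ costs only a factor $1+o(1)$.

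The lower bounds for Theorem~\ref{thm:main} eliminate machines in rounds, as in Azar, Naor and Rom~\cite{ANR}. One of our two games extends the two-block game of~\cite{BF}. The other selects survivors by a distribution for which the analysis of our algorithm is tight.

For Theorem~\ref{thm:norm}, requests are the leaves of a tree whose nodes carry hidden bits. The algorithm must guess all the bits on a path, and often gets them all wrong. The difficulty is to charge it for these errors without also charging the optimal solution of some other input. Giving each history its own variables would achieve this, but needs exponentially many. We let histories share variables, through two layers of Reed--Solomon codes.

\vspace{0.5em}
\noindent\textbf{Other Related Work.} Multiplicative updates for online covering programs are developed in~\cite{BN,GN}, and exponential penalties for online load balancing in~\cite{AAFPW}. Our update rule for short covering constraints is that of~\cite{BCGNN}, with different parameters. Polylogarithmic ratios are known for sums of $\ell_q$ norms~\cite{NS} and for symmetric norms~\cite{KMS}. Kesselheim, Molinaro, Patton and Singla~\cite{KMPS} connect online covering with maximal inequalities for martingales, and Lemma~\ref{lem:P} can be read as a pathwise inequality of that kind. Our use of hidden bits at nested time scales is inspired by Qiu's examples for martingale inequalities in iterated $L_p(L_q)$ spaces~\cite{Qiu}. Nesting also gives polynomial lower bounds for online graph problems~\cite{BFL}.

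\section{Mixed Packing and Covering with Sparse Constraints}\label{sec:sparse}

A variable whose column in $\bfP$ is zero satisfies every covering constraint containing it at no cost. We discard such variables and constraints, and rescale the other variables so that $\max_ip_{ij}=1$ for all $j$. Then $x_j\le\lambda(\bfx)$ for every $\bfx\ge0$. We write $\OPT_t$ for the optimum of the first $t$ covering constraints, and $(y)_+$ for $\max\{y,0\}$.

Two choices in~(\ref{eq:f}) bound $f$ from above. The first is $\theta=1$ and $\eta\to\infty$. The second is $\theta=1/\alpha$ and $\eta=1/\ln\alpha$, which is allowed for $\alpha>1$ since $I(\eta,\theta)\le\eta\ln(1/\theta)$. They give
\begin{equation}\label{eq:fbounds}
 f(\alpha)\le\alpha\quad(\alpha>0),\qquad f(\alpha)\le1+\ln\alpha\quad(\alpha\ge1).
\end{equation}

\subsection{An Algorithm with Two Update Rules}

The algorithm has parameters $\epsilon,\eta>0$ and $\theta\in[0,1]$, and maintains a scale $\varGamma$. Define
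\[
 u_{ij}:=\frac{p_{ij}x_j}{\varGamma},\qquad
 Z_i:=\exp\Big(\eta\sum_j(u_{ij}-\theta)_+\Big),\qquad
 \Phi:=\sum_{i=1}^mZ_i .
\]
The right derivative of the penalty $\Phi$ with respect to $x_j$ is
\[
 \rate_j:=\frac{\eta}{\varGamma}\sum_{i:\,u_{ij}\ge\theta}p_{ij}Z_i .
\]
The algorithm keeps $x_j\ge\theta\varGamma$, so the row with $p_{ij}=1$ occurs in this sum and $\rate_j>0$. Variables increase in continuous time $\tau$, and a dot denotes the derivative in $\tau$. One of the following two rules is used for the whole input.

\begin{itemize}
\item \textbf{Rule P} (short packing constraints). Take $\theta>0$ and $\eta$ with $I(\eta,\theta)\le1$. Each variable with $x_j<\varGamma$ moves at speed $\dot x_j=c_jx_j/\rate_j$.
\item \textbf{Rule C} (short covering constraints). Take $\delta\in(0,1)$, $\theta=0$ and $\eta=1/D$, where
\[ D:=\frac{1+\delta}{1-\delta}\,\ln\Big(1+\frac d{\delta^2}\Big). \]
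Each variable with $c_j>0$ moves at speed $\dot x_j=(c_jx_j+\delta/d)/\rate_j$.
\end{itemize}

\begin{algorithm}[h]
\caption{When the $t$th covering constraint $\bfc\cdot\bfx\ge1$ arrives:}
\label{alg}
\begin{algorithmic}[1]
\IF{$t=1$ or $\varGamma<(1+\epsilon)\OPT_t$}
 \STATE $\varGamma\leftarrow(1+\epsilon)^2\OPT_t$
 \STATE $x_j\leftarrow\max\{x_j,\theta\varGamma\}$ for all $j$ \label{line:floor}
\ENDIF
\WHILE{$\bfc\cdot\bfx<1$}
 \STATE increase $\bfx$ according to the chosen rule
\ENDWHILE
\end{algorithmic}
\end{algorithm}

A \emph{trial} is a maximal period with one value of $\varGamma$, and begins just after line~\ref{line:floor}. Superscripts $0$ and $f$ denote values at the beginning and end of a trial. Let $\bfx^*$ be an optimal solution for all constraints processed up to the end of the trial. Then
\begin{equation}\label{eq:star}
 \lambda(\bfx^*)\le\varGamma/(1+\epsilon),\qquad\text{and so }x^*_j\le\varGamma\text{ for all }j .
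\end{equation}

The process is well defined. The speeds are smooth functions of $\bfx$ except where some $u_{ij}$ reaches $\theta$ or some $x_j$ reaches $\varGamma$, and each of these events happens at most once per trial. While $\bfc\cdot\bfx<1$, some $j$ has $c_j>0$ and $x_j<x^*_j\le\varGamma$. Its speed is bounded away from zero during the loop, so the loop ends. Under Rule P we always have $x_j\le\varGamma$, and hence $u_{ij}\le1$.

We show that both rules satisfy the same inequality in every trial.

\begin{lemma}\label{lem:P}
Under Rule P, $\Phi^f-\Phi^0\le\Phi^f/(1+\epsilon)$.
\end{lemma}

\begin{proof}
Consider a moment in the loop, and let $U:=\{j:x_j<\varGamma\}$. We have $\bfc\cdot\bfx<1\le\bfc\cdot\bfx^*$, and $x_j\ge x_j^*$ for $j\notin U$. Therefore
\[
 \dot\Phi=\sum_{j\in U}c_jx_j\ \le\ \sum_{j\in U}c_jx_j^*
 =\sum_jx_j^*\,\rate_j\,\frac{\dot x_j}{x_j}.
\]
Substituting the definition of $\rate_j$ and integrating over the trial,
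\begin{equation}\label{eq:J}
 \Phi^f-\Phi^0\le\sum_{i,j:\,p_{ij}>0}\frac{p_{ij}x_j^*}{\varGamma}\,J_{ij},
 \qquad
 J_{ij}:=\int_{\{\tau:\,u_{ij}\ge\theta\}}\eta Z_i\,\frac{\dot u_{ij}}{u_{ij}}\,d\tau .
\end{equation}
Fix $i,j$ and put $s:=u_{ij}^f\le1$. If $s\le\theta$ then $J_{ij}=0$. Otherwise, consider a moment with $u_{ij}=y\ge\theta$. The exponent of $Z_i$ will still grow by at least $\eta(s-y)$, so $Z_i\le Z_i^fe^{-\eta(s-y)}$. Hence
\[
 J_{ij}\le Z_i^f\cdot\eta\int_\theta^s\frac{e^{-\eta(s-y)}}{y}\,dy\le Z_i^f ,
\]
where the last step is Lemma~\ref{lem:G} in the appendix. By~(\ref{eq:star}), the sum in~(\ref{eq:J}) is then at most $\sum_iZ_i^f(\bfP\bfx^*)_i/\varGamma\le\Phi^f/(1+\epsilon)$.
\end{proof}

\begin{lemma}\label{lem:C}
Under Rule C, $\Phi^f-\Phi^0\le\Phi^f/(1+\epsilon)$.
\end{lemma}

\begin{proof}
Let $T$ be the total time spent in the loop during the trial. In the loop, $\dot\Phi=\sum_{j:c_j>0}(c_jx_j+\delta/d)\le1+\delta$. So $\Phi^f-\Phi^0\le(1+\delta)T$.

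To bound $T$, let $\psi_j(y):=x_j^*/(y+\delta x_j^*/d)$ for $0\le y<x_j^*/\delta$, and $\psi_j(y):=0$ otherwise. At a moment in the loop, let $U:=\{j:c_j>0,\ x_j<x_j^*/\delta\}$. For $j\in U$,
\[
 \psi_j(x_j)\,\rate_j\,\dot x_j=\frac{c_jx_j^*\cdot x_j+\delta x_j^*/d}{x_j+\delta x_j^*/d}\ge\min\{1,c_jx_j^*\}.
\]
Also $\sum_{j\notin U}c_jx_j^*\le\delta\,\bfc\cdot\bfx<\delta$, so $\sum_{j\in U}c_jx_j^*\ge1-\delta$. It follows that
$\sum_j\psi_j(x_j)\,\rate_j\,\dot x_j\ge1-\delta$.

Each $\rate_j$ is nondecreasing in a trial, and $\int_0^\infty\psi_j(y)\,dy=x_j^*\ln(1+d/\delta^2)$. Integrating over the trial gives $(1-\delta)T\le\ln(1+d/\delta^2)\sum_jx_j^*\rate_j^f$. Since $D\eta=1$,
\[
 \Phi^f-\Phi^0\le D\sum_jx_j^*\rate_j^f=\sum_iZ_i^f\,\frac{(\bfP\bfx^*)_i}{\varGamma}\le\frac{\Phi^f}{1+\epsilon}.\qedhere
\]
\end{proof}

\subsection{Tracking the Value of OPT}

By Lemmas~\ref{lem:P} and~\ref{lem:C}, a trial multiplies $\Phi$ by at most $1+1/\epsilon$. The number of trials is unbounded, but their effects do not accumulate. Let $B:=(1+1/\epsilon)\ln(1+1/\epsilon)$.

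\begin{lemma}\label{lem:scale}
At all times, $\ln(\Phi/m)\le B$.
\end{lemma}

\begin{proof}
We use induction on the trials. The first begins with $\Phi=m$. When a later trial begins, $\varGamma$ grows by a factor of at least $1+\epsilon$, so each term $(u_{ij}-\theta)_+$ is divided by at least $1+\epsilon$. Line~\ref{line:floor} does not change $\Phi$, because a variable equal to $\theta\varGamma$ has $u_{ij}\le\theta$ for all $i$. Thus each $Z_i$ is replaced by at most $Z_i^{1/(1+\epsilon)}$. By concavity, $\Phi/m$ is replaced by at most $(\Phi/m)^{1/(1+\epsilon)}$. Throughout the new trial, therefore,
\[
 \ln(\Phi/m)\le\frac B{1+\epsilon}+\ln(1+1/\epsilon)=B.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
For all $\epsilon>0$ and $\delta\in(0,1)$,
\[ R(m,k,d)\le(1+\epsilon)^2(\ln m+B)\min\{D,\ f(k/\ln m)\}. \]
\end{theorem}

\begin{proof}
Row $i$ has at most $k$ nonzero entries. By Lemma~\ref{lem:scale}, with $\alpha=k/\ln m$,
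\[
 \frac{(\bfP\bfx)_i}{\varGamma}\le k\theta+\frac{\ln Z_i}{\eta}\le k\theta+\frac{\ln m+B}{\eta}\le(\ln m+B)\Big(\alpha\theta+\frac1\eta\Big).
\]
Moreover $\varGamma\le(1+\epsilon)^2\OPT$. The factor $\alpha\theta+1/\eta$ equals $D$ under Rule C, and can be made arbitrarily close to $f(\alpha)$ under Rule P.
\end{proof}

Take $\epsilon=(\ln m)^{-1/2}$ and $\delta=1/(2\ln d)$. Then $(1+\epsilon)^2(\ln m+B)$ is $O(\ln m)$ for $m\ge2$, and is $(1+o(1))\ln m$ as $m\to\infty$. Likewise $D$ is $O(\ln d)$ for $d\ge2$, and is $(1+o(1))\ln d$ as $d\to\infty$. By~(\ref{eq:fbounds}), $f(\alpha)=O(\ln(1+\alpha))$. This proves both upper bounds in Theorem~\ref{thm:main}.

\subsection{A Matching Lower Bound}

It suffices to consider deterministic algorithms. Indeed, the expected solution of a randomized algorithm is feasible and nondecreasing, and by convexity of $\lambda$ its cost is at most the expected cost.

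Our packing constraints are sums over $m$ disjoint sets of $k$ variables. We call these sets \emph{machines}. A variable is \emph{fresh} until it occurs in a covering constraint. The \emph{load} of a machine is the total value of its variables that are not fresh. The adversary plays games on groups of machines, and \emph{retires} machines, which then take no further part. The offline solution sets at most one variable of a machine to $1$, at the moment that machine retires. Hence $\OPT\le1$, and every load is a lower bound on the ratio. We use two games.

\vspace{0.5em}
\noindent\textbf{The block game} $(g,b)$, for $g\ge2$ and $gb\le d$. Take $g$ machines, and activate $b$ fresh variables in each. Repeat the following $b$ times: require that the active variables sum to at least $1$, and then deactivate the largest active variable of each machine. Finally retire the machine with the least load.

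The variable of the retired machine that was deactivated last occurs in all $b$ constraints, and the offline solution sets it to $1$. When each machine has $a$ active variables, the $g$ variables deactivated next sum to at least $1/a$. So the game adds at least $H_b:=1+\frac12+\dots+\frac1b$ to the total load of the group.

A \emph{block round} on $M\ge g$ machines retires the $M\bmod g$ machines of least load, divides the rest into groups of $g$, and plays the game in each group. It leaves $(g-1)\lfloor M/g\rfloor$ machines. Removing a machine of least load never lowers an average, so the average load of the remaining machines grows by at least $H_b/g$.

\vspace{0.5em}
\noindent\textbf{The threshold game} $(g,r)$, for $1\le r<g\le d$. Take $g$ machines, and activate one fresh variable in each. For $a=g,g-1,\dots,r+1$, require that the $a$ active variables sum to at least $r$, and then deactivate the largest. Its value is at least $r/a$, and we give its machine \emph{rank} $a$. Finally retire the $r$ machines whose variables are still active. The offline solution sets these $r$ variables to $1$.

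\vspace{0.5em}
\noindent\emph{Proof of the lower bound in Theorem~\ref{thm:main}(a).}
Play $T:=\min\{k,\lfloor\log_2m\rfloor\}$ block rounds with $g=2$ and $b:=\min\{\lfloor d/2\rfloor,\lfloor k/T\rfloor\}\ge1$. Some machine ends with load at least $TH_b/2$. If $T=k$, this is at least $\frac12\alpha\ln m\ge\frac12\ln m\ln(1+\alpha)$. Otherwise $T\ge\frac12\ln m$ and $b\ge\frac13\min\{d,\alpha\}$, so $H_b\ge\ln(1+b)\ge\frac13\ln(1+\min\{d,\alpha\})$. \qed

\vspace{0.5em}
\noindent\emph{Proof of the lower bound in Theorem~\ref{thm:main}(b).}
Take any sequence of triples $(m,k,d)$ with $m,d\to\infty$. Passing to a subsequence, we may assume that $\alpha\to\alpha_0\in[0,\infty]$. In each case below, $g$ is fixed as $m$ and $d$ grow.

\emph{Case 1: $\alpha_0=0$.} Eventually $g^k\le m$. So we can play $k$ rounds of threshold games with $r=g-1$, each of which takes $M$ machines to $\lfloor M/g\rfloor$. A survivor has load at least $(1-1/g)k$. As $g$ is arbitrary, $R\ge(1-o(1))\alpha\ln m$, which suffices by~(\ref{eq:fbounds}).

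\emph{Case 2: $\alpha_0=\infty$.} Play block rounds with $b:=\lfloor\min\{d,\alpha\}/g\rfloor$. The number $M_t$ of machines after $t$ rounds satisfies $M_{t+1}\ge(1-1/g)(M_t-g)$. By induction,
\[ M_t+g^2\ge(1-1/g)^tm\ge e^{-t/(g-1)}m . \]
Hence there are enough machines for $T:=\lfloor(g-1)\ln(m/2g^2)\rfloor$ rounds. There are enough fresh variables because $Tb\le\alpha\ln m=k$. Some machine ends with load at least
\[ TH_b/g\ge(1-1/g-o(1))\ln m\cdot\ln\min\{d,\alpha\}. \]
As $g$ is arbitrary, this again suffices by~(\ref{eq:fbounds}).

\emph{Case 3: $0<\alpha_0<\infty$.} Fix $\gamma\in(0,1)$. Lemma~\ref{lem:tilt} in the appendix gives integers $r<g$ and a rational probability vector $(\pi_a)_{r<a\le g}$ with
\[
 K:=\sum_a\pi_a\ln(g\pi_a)<\frac1{\alpha_0},\qquad
 Y:=\sum_a\pi_a\frac ra\ge(1-\gamma)\frac{f(\alpha_0)}{\alpha_0}.
\]
Fix $\beta$ with $K<\beta<1/\alpha_0$, and let $b$ be an integer such that every $b\pi_a$ is an integer.

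On a batch of $g^b$ machines, play $b$ rounds of threshold games $(g,r)$. In each round, group together only machines that have received the same sequence of ranks so far. By induction, after $t$ rounds each sequence in $\{r+1,\dots,g\}^t$ belongs to exactly $g^{b-t}$ machines. After round $b$, keep the machines that received each rank $a$ exactly $b\pi_a$ times, and retire the others. Each kept machine has gained load at least $bY$. By Stirling's formula, the fraction kept is
\[
 g^{-b}\,\frac{b!}{\prod_a(b\pi_a)!}=e^{-bK-O(\ln b)} .
\]
Fix $b$ large enough that this is at least $2e^{-\beta b}$.

Given $M\ge g^b$ machines, at least half of them fit into full batches. Retiring the rest and playing on every batch leaves at least $Me^{-\beta b}$ machines. We repeat this $\lfloor k/b\rfloor$ times. This is possible because the number of machines stays at least $me^{-\beta k}=m^{1-\beta\alpha}$, which tends to infinity. Since $k\to\infty$, a survivor has load at least
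\[ \lfloor k/b\rfloor\,bY\ge(1-\gamma-o(1))f(\alpha_0)\ln m . \]
By~(\ref{eq:f}), $f(\alpha)\le\max\{1,\alpha/\alpha_0\}f(\alpha_0)$. As $\gamma$ is arbitrary, the bound follows. \qed

\vspace{0.5em}
Comparing Cases 1 and 2 (the latter with $d\ge\alpha$) with Theorem~\ref{thm:upper} shows that the bounds~(\ref{eq:fbounds}) are asymptotically exact as $\alpha\to0$ and as $\alpha\to\infty$. This completes the proof of Theorem~\ref{thm:main}.

\section{General Monotone Norms}\label{sec:norm}

We now prove Theorem~\ref{thm:norm}. Its last sentence follows from (a) with $d=n$, and from (b) with $\ln m\ge\sqrt n$ and $h=\lceil\sqrt{\ln n/\ln\ln n}\,\rceil$ for large $n$.

\subsection{An Upper Bound from Known Results}

Theorem~\ref{thm:main} gives $O(\ln m\ln d)$, so we need only the bound $O(\sqrt n\ln d)$. Extend $\lambda$ to a norm on $\mathbb{R}^n$ by taking absolute values of the coordinates. By John's theorem~\cite{John}, its unit ball contains a unique ellipsoid $E$ of maximum volume, and is contained in $\sqrt n\,E$. The ball is invariant under sign changes of coordinates, so $E$ is too, and its axes are the coordinate axes. Hence there is a positive diagonal matrix $\mathbf{A}$ with
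\[ \lambda(\bfx)\le\|\mathbf{A}\bfx\|_2\le\sqrt n\,\lambda(\bfx). \]
For any nonnegative matrix $\mathbf{A}$ and $p\ge1$, the algorithm of~\cite{BCGNN} is $O(p\ln d)$-competitive for minimizing $\|\mathbf{A}\bfx\|_p$ subject to online covering constraints with at most $d$ variables each. Taking $p=2$ proves (a). The argument applies to every monotone norm.

\subsection{A Lower Bound from Reed--Solomon Codes}

\begin{theorem}\label{thm:code}
For every prime $q$ and integer $h\ge2$, there is a $0/1$ matrix $\bfP$ with at most $2^hq^{2h}$ columns and at most $2^{2q^h}$ rows on which every algorithm has ratio at least
\[ \frac{q^{h-3}}{2^{h+1}h^{2h+1}} . \]
The covering constraints used are sums over pairwise disjoint sets of $2^h$ variables.
\end{theorem}

Consider the complete $q$-ary tree of depth $h$. The children of a node $v$ are $(v,0),\dots,(v,q-1)$, from eldest to youngest, and the leaves are ordered lexicographically. The \emph{path} of a node consists of the node and its ancestors, excluding the root. A \emph{state} $s$ assigns a bit $s(u)$ to each node $u$ other than the root. For a leaf $z$, let $s[z]\in\{0,1\}^h$ list the bits on its path, and let $\bar s[z]$ be the complement of this list.

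\vspace{0.5em}
\noindent\textbf{Labels.} Identify the field $\F_{q^h}$ with $\F_q^h$ by fixing a basis. There are fewer than $q^h$ internal nodes, so we can give them distinct elements $\xi_v\in\F_{q^h}$. The \emph{history} of a node $u=(v,i)$ records the bits of its elder siblings, as the polynomial
\[
 A^s_u(X):=\sum_{i'<i}s(v,i')\,X^{i'}\in\F_{q^h}[X].
\]
Let $v$ be an internal node with path $u_1,\dots,u_j=v$. Read the vector
\[
 \big(A^s_{u_1}(\xi_v),\dots,A^s_{u_j}(\xi_v)\big)\in\F_q^{hj}
\]
as the list of coefficients of a polynomial $\phi_v^s\in\F_q[X]$, of degree less than $h^2$. For the root, $\phi^s_v=0$. The \emph{label} of the child $(v,i)$ is $\phi^s_v(i)\in\F_q$. For a leaf $z$, let $\Lambda_s(z)\in\F_q^h$ list the labels on its path.

\vspace{0.5em}
\noindent\textbf{The instance.} There is a variable $x_{z,\Lambda,o}$ for each leaf $z$, each $\Lambda\in\F_q^h$ and each $o\in\{0,1\}^h$. For each state $s$ there is a packing constraint, with left side
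\[
 L_s(\bfx):=\sum_zx_{z,\Lambda_s(z),\bar s[z]} .
\]
The tree has at most $2q^h$ nodes, so there are at most $2^{2q^h}$ states. On \emph{input} $s$, the leaves arrive in order, and leaf $z$ brings the covering constraint
\[
 \sum_{o\in\{0,1\}^h}x_{z,\Lambda_s(z),o}\ge1 .
\]

\begin{lemma}\label{lem:alg}
Every algorithm has expected cost at least $q^h/2^h$ on some input $s$.
\end{lemma}

\begin{proof}
Choose $s$ uniformly at random, and fix a leaf $z$. The constraint of a leaf $z'$ depends only on the bits of elder siblings of nodes on the path of $z'$. All leaves below such a sibling come before $z'$. So if $z'$ is no later than $z$, none of these siblings is on the path of $z$.

Hence $\bar s[z]$ is uniform, and independent of all constraints up to and including that of $z$. Once that constraint is satisfied, $x_{z,\Lambda_s(z),\bar s[z]}$ has expected value at least $2^{-h}$, and it never decreases. Summing over the $q^h$ leaves shows that the expectation of $L_s(\bfx)$ is at least $q^h/2^h$.
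\end{proof}

To bound the optimum, fix two states $s$ and $s'$. Call a node \emph{split} if $s$ and $s'$ differ on one of its elder siblings. We first show that few leaves below a split node get the same labels in both states.

\begin{lemma}\label{lem:split}
If $u$ is split, then at most $q^2h^{2h}$ leaves $z$ in the subtree of $u$ have $\Lambda_s(z)=\Lambda_{s'}(z)$.
\end{lemma}

\begin{proof}
The polynomials $A^s_u$ and $A^{s'}_u$ are distinct and have degree less than $q$. Call an internal node $v$ in the subtree of $u$ \emph{bad} if $A^s_u(\xi_v)=A^{s'}_u(\xi_v)$. The points $\xi_v$ are distinct, so at most $q-1$ nodes are bad. If an internal node $v$ of the subtree is not bad, then $\phi^s_v\ne\phi^{s'}_v$, because $u$ is on the path of $v$. In that case fewer than $h^2$ children of $v$ have the same label in both states.

Now let $z$ be a leaf as in the statement, and descend from $u$ to $z$. If we meet no bad node, each step has fewer than $h^2$ choices, so there are at most $h^{2h}$ such leaves. Otherwise, there are at most $q-1$ choices for the last bad node, $q$ choices for the step after it, and $h^{2h}$ choices for the remaining steps. The total is at most $(1+q(q-1))h^{2h}\le q^2h^{2h}$.
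\end{proof}

\begin{lemma}\label{lem:opt}
On every input $s$, $\OPT\le2h^{2h+1}q^3$.
\end{lemma}

\begin{proof}
Let $\bfx^*$ set $x_{z,\Lambda_s(z),s[z]}$ to $1$ for each leaf $z$, and all other variables to $0$. This is feasible. For any state $s'$, the value $L_{s'}(\bfx^*)$ is the number of leaves $z$ such that $\Lambda_s(z)=\Lambda_{s'}(z)$ and $s(u)\ne s'(u)$ for \emph{every} $u$ on the path of $z$.

Let $u_1,\dots,u_h$ be the path of such a leaf. If $u_j$ is not split, then it is the eldest child of its parent on which $s$ and $s'$ differ. So it is determined by its parent. Consequently at most one of the leaves we are counting has no split node on its path.

For each of the others, let $u_j$ be the first split node on its path. Given $j$, the nodes $u_1,\dots,u_{j-1}$ are determined, so there are at most $hq$ possibilities for $u_j$ in all. By Lemma~\ref{lem:split}, each accounts for at most $q^2h^{2h}$ leaves. Thus $L_{s'}(\bfx^*)\le1+h^{2h+1}q^3$.
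\end{proof}

Lemmas~\ref{lem:alg} and~\ref{lem:opt} prove Theorem~\ref{thm:code}.

\vspace{0.5em}
\noindent\emph{Proof of Theorem~\ref{thm:norm}(b).}
If $N<4^h$, the claimed bound is less than $1$. Otherwise, Bertrand's postulate gives a prime $q$ with $N^{1/h}/4\le q\le N^{1/h}/2$. The instance of Theorem~\ref{thm:code} has at most $2^hq^{2h}\le N^2\le n$ variables, and at most $2^{2q^h}\le2^N\le m$ packing constraints. For $h\ge4$, the ratio it forces is at least
\[
 \frac{N^{1-3/h}}{2^{3h+1}h^{2h+1}}\ge h^{-4h}N^{1-3/h}. \tag*{\qed}
\]

The covering constraints in this example are disjoint, and the offline solution is integral. Viewing variables as machines and leaves as unit jobs, we get the same lower bound for online load balancing with restricted assignments and a monotone norm objective, whether assignments are fractional or integral.

\begin{thebibliography}{99}

\bibitem{AAFPW} J. Aspnes, Y. Azar, A. Fiat, S. Plotkin and O. Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. \emph{J. ACM}, 44(3), 1997.

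\bibitem{ABFP} Y. Azar, U. Bhaskar, L. Fleischer and D. Panigrahi. Online mixed packing and covering. In \emph{SODA}, 2013.

\bibitem{Azar16} Y. Azar, N. Buchbinder, T-H. H. Chan, S. Chen, I. R. Cohen, A. Gupta, Z. Huang, N. Kang, V. Nagarajan, J. Naor and D. Panigrahi. Online algorithms for covering and packing problems with convex objectives. In \emph{FOCS}, 2016.

\bibitem{ANR} Y. Azar, J. Naor and R. Rom. The competitiveness of on-line assignments. \emph{J. Algorithms}, 18(2), 1995.

\bibitem{BFL} Y. Bartal, A. Fiat and S. Leonardi. Lower bounds for on-line graph problems with application to on-line circuit and optical routing. In \emph{STOC}, 1996.

\bibitem{BF} U. Bhaskar and L. Fleischer. Online mixed packing and covering. arXiv:1203.6695, 2012.

\bibitem{BCGNN} N. Buchbinder, S. Chen, A. Gupta, V. Nagarajan and J. Naor. Online packing and covering framework with convex objectives. arXiv:1412.8347, 2014.

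\bibitem{BN} N. Buchbinder and J. Naor. Online primal-dual algorithms for covering and packing. \emph{Math. Oper. Res.}, 34(2), 2009.

\bibitem{GN} A. Gupta and V. Nagarajan. Approximating sparse covering integer programs online. \emph{Math. Oper. Res.}, 39(4), 2014.

\bibitem{John} F. John. Extremum problems with inequalities as subsidiary conditions. In \emph{Studies and Essays Presented to R. Courant}, 1948.

\bibitem{KMPS} T. Kesselheim, M. Molinaro, K. Patton and S. Singla. Online algorithms via minimax and posterior matching. arXiv:2608.01616, 2026.

\bibitem{KMS} T. Kesselheim, M. Molinaro and S. Singla. Supermodular approximation of norms and applications. In \emph{STOC}, 2024.

\bibitem{NS} V. Nagarajan and X. Shen. Online covering with sum of $\ell_q$-norm objectives. In \emph{ICALP}, 2017. arXiv:1705.02194.

\bibitem{Qiu} Y. Qiu. On the UMD constants for a class of iterated $L_p(L_q)$ spaces. arXiv:1112.0739, 2011.

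\end{thebibliography}

\appendix
\section{Appendix}

Two facts about the integral $I$ remain to be proved. The first is used in Lemma~\ref{lem:P}.

\begin{lemma}\label{lem:G}
If $I(\eta,\theta)\le1$, then $G(s):=\eta\int_\theta^se^{-\eta(s-y)}y^{-1}\,dy\le1$ for all $s\in[\theta,1]$.
\end{lemma}

\begin{proof}
The function $e^{\eta s}(G(s)-1)$ has derivative $\eta e^{\eta s}(1/s-1)\ge0$ on $[\theta,1]$. Its value at $s=1$ is $e^\eta(I(\eta,\theta)-1)\le0$.
\end{proof}

The second supplies the distribution of ranks in Case 3 of the lower bound.

\begin{lemma}\label{lem:tilt}
For all $\alpha>0$ and $\gamma\in(0,1)$, there are integers $1\le r<g$ and a rational probability vector $(\pi_a)_{r<a\le g}$ such that
\[
 \sum_a\pi_a\ln(g\pi_a)<\frac1\alpha\qquad\text{and}\qquad
 \alpha\sum_a\pi_a\frac ra\ge(1-\gamma)f(\alpha).
\]
\end{lemma}

\begin{proof}
For $\eta>0$ and $\theta\in(0,1)$, let $w(u):=\exp(\eta(\theta/u-\theta))$ on $[\theta,1]$. Substituting $y=\theta/u$ and integrating by parts,
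\begin{equation}\label{eq:mass}
 \int_\theta^1w(u)\,du=\int_\theta^1e^{\eta(y-\theta)}\frac{\theta}{y^2}\,dy
 =1+\theta e^{\eta(1-\theta)}\big(I(\eta,\theta)-1\big).
\end{equation}
The function $I$ is continuous, and decreases strictly from $\infty$ to $0$ as $\theta$ goes from $0$ to $1$. So there is a unique $\theta=\theta(\eta)\in(0,1)$ with $I(\eta,\theta)=1$, and it is continuous in $\eta$. For this $\theta$, equation~(\ref{eq:mass}) says that $w$ is a probability density. Put
\[
 Y:=\int_\theta^1\frac\theta u\,w(u)\,du,\qquad
 K:=\int_\theta^1w(u)\ln w(u)\,du=\eta(Y-\theta).
\]

Since $Y\le1$, we have $K\le\eta$, so $K\to0$ as $\eta\to0$. For any fixed $\theta<1$, the left side of~(\ref{eq:mass}) tends to infinity with $\eta$, so $I(\eta,\theta)>1$ for large $\eta$. Hence $\theta(\eta)\to1$ as $\eta\to\infty$. Jensen's inequality gives $K\ge\ln\frac1{1-\theta}$, so $K\to\infty$. By continuity we can choose $\eta$ with $K=(1-\gamma/2)/\alpha$. Then
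\[
 \alpha Y=\alpha\theta+\frac{1-\gamma/2}{\eta}>(1-\gamma)\Big(\alpha\theta+\frac1\eta\Big)\ge(1-\gamma)f(\alpha).
\]

Now take $r=\lceil\theta g\rceil$, and $\pi_a$ proportional to $w(a/g)$ for $r<a\le g$. As $g\to\infty$, convergence of Riemann sums gives $\sum_a\pi_a\ln(g\pi_a)\to K$ and $\sum_a\pi_ar/a\to Y$. So both required inequalities hold strictly for large $g$, and they still hold after a small perturbation that makes $\pi$ rational.
\end{proof}

\end{document}
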